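\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{Discrete Concavity of Token-Graph Spectral Radii\\
via the Roots of a Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_k$ and $D_k$ denote the adjacency and degree matrices of the $k$-token
graph of a graph with nonnegative edge weights.  Jiang and, independently,
Wei showed that $\lambda_{\max}(A_k+\vartheta D_k)$ is concave in $k$ when
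$-1\leq\vartheta\leq1$, which settled two conjectures of Apte, Parekh, and
Sud.  Their proofs use Lorentzian polynomials and the theory of
stability-preserving semigroups, respectively.  We give a short proof from
first principles.  The key step is that one Euler step along an edge creates
no zeros in the upper half-plane.  We prove this by applying the triangle
inequality to the product of the two roots of a quadratic.  Newton's
inequalities and a trace bound finish the argument.  Jiang's finite-time
log-concavity theorem and his result on top spectral projections are
recovered as well.
\end{abstract}

\section{Introduction}

Place $k$ identical tokens on distinct vertices of a finite graph $G$, and
allow a token to slide along an edge to an empty vertex.  The placements and
slides form the token graph $F_k(G)$ \cite{token}.  Apte, Parekh, and Sud
(APS) used these graphs to study $2$-local Hamiltonians, and posed six
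conjectures about their spectra \cite{APS}.  Four concern a single value of
$k$ and were proved by Bakshi, Basu, Kothari, and Li \cite{BBKL}.  The other
two, Conjectures~5 and~6, say that the signless-Laplacian and adjacency
spectral radii of $F_k(G)$ do not decrease as $k$ grows to half the number of
vertices.

Both follow from a concavity theorem, and the purpose of this note is to prove
that theorem by elementary means.  Suppose $G$ has $n$ vertices and edge
weights $w_e\geq0$.  With $A_k$ and $D_k$ the weighted adjacency and degree
matrices of $F_k(G)$, define
\[
 H_k=A_k+\vartheta D_k,\qquad h_k=\lmax(H_k)\qquad(0\leq k\leq n).
\]
The parameter $\vartheta$ is fixed throughout and is omitted from the notation.

\begin{theorem}[Spectral concavity; Jiang \cite{Jiang}, Wei \cite{Wei}]
\label{thm:spectral}
If $-1\leq\vartheta\leq1$, then
\begin{equation}\label{eq:concavity}
 2h_k\geq h_{k-1}+h_{k+1}\qquad(1\leq k\leq n-1).
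\end{equation}
In addition, $h_k=h_{n-k}$ for all $k$, and $h_k\leq h_{k+1}$ for
$0\leq k<n/2$.
\end{theorem}

As in \cite{Jiang}, we first prove an inequality at finite time.  Let $\one_k$
be the all-ones vector indexed by the vertices of $F_k(G)$, and let
$a_k(t)=\one_k^{*}e^{tH_k}\one_k$.

\begin{theorem}[Finite-time ultra log-concavity; Jiang \cite{Jiang}]
\label{thm:heat}
If $-1\leq\vartheta\leq1$ and $t\geq0$, then
\begin{equation}\label{eq:ulc}
 \left(\frac{a_k(t)}{\binom nk}\right)^{2}\geq
 \frac{a_{k-1}(t)}{\binom n{k-1}}\cdot\frac{a_{k+1}(t)}{\binom n{k+1}}
 \qquad(1\leq k\leq n-1).
\end{equation}
\end{theorem}

The proof has three steps.  The matrices $H_k$ are the blocks of an operator
$L=\sum_ew_eL_e$ on multiaffine polynomials.  First, if a polynomial has no
zero with all variables in the upper half-plane, then neither does its image
under $I+sL_e$ for $0\leq s\leq1$ (Lemma~\ref{lem:local}).  Second, products
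of these operators approximate $e^{tL}$, so $\sum_ka_k(t)x^k$ is a limit of
real-rooted polynomials and \eqref{eq:ulc} is Newton's inequality.  Third,
$a_k(t)$ lies between $e^{th_k}$ and $\binom nke^{th_k}$, which turns
\eqref{eq:ulc} into \eqref{eq:concavity}.

We now describe what is taken from earlier work.  The plan of evolving all
token levels together, proving log-concavity, and letting $t\to\infty$ is
common to \cite{Jiang} and \cite{Wei}.  Jiang carries it out with the
Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}, invoking their
operator-symbol theorem and their theorems on products, substitutions, and
limits.  Wei \cite[Theorem~7.2]{Wei} uses stability and Newton's
inequalities, as we do, in a paper that classifies all generators of
stability-preserving semigroups.  Propagating a zero-free region one edge at a
time is much older.  It is the method of Asano \cite{Asano} and of Suzuki and
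Fisher \cite{SF} for quantum ferromagnets, and of Borcea, Br\"and\'en, and
Liggett \cite{BBL} for symmetric exclusion, which is the case $\vartheta=-1$.
The statement of Lemma~\ref{lem:local} can also be deduced from the symbol
theorem of Borcea and Br\"and\'en \cite{BB}.

Our contribution is the direct proof of that lemma.  Its closest precedent is
Liggett's elementary treatment of $\vartheta=-1$ \cite[Section~5]{Liggett}.
He characterizes stable multiaffine polynomials in two variables by five
inequalities, through a case analysis, and checks that each is preserved.  We
borrow from him the subadditivity of $|u|-\re u$, and from the usual proof of
Asano's contraction lemma the idea of restricting to a line and multiplying
the roots.  With a suitable line, no characterization is needed and all
$\vartheta\in[-1,1]$ are handled at once.  As a result,
Theorems~\ref{thm:spectral} and~\ref{thm:heat} are proved here without
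Lorentzian polynomials, operator symbols, polarization, or contraction
lemmas.  We also need neither Hurwitz's theorem, because only a numerical
inequality is passed to the limit, nor the Perron--Frobenius theorem, which
the trace bound replaces.

\section{Weighted token matrices and stable polynomials}

Let $G$ be undirected and loopless, with vertex set $V=\{1,\ldots,n\}$ and
edge set $E$.  The vertices of $F_k(G)$ are the $k$-subsets of $V$.  Each edge
$e$ with $|S\cap e|=1$ contributes $w_e$ to the entry of $A_k$ in position
$(S,S\mathbin\triangle e)$, and $w_e$ to the entry of $D_k$ in position
$(S,S)$.  There are no other contributions.  Thus $H_k$ is real symmetric,
with nonnegative entries off the diagonal.

A polynomial in $\C[z_1,\ldots,z_n]$ is \emph{multiaffine} if it is a linear
combination of the monomials $z^S=\prod_{i\in S}z_i$, $S\subseteq V$.  On such
polynomials define the linear operators
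\[
 L_ez^S=\begin{cases}
  \vartheta z^S+z^{S\mathbin\triangle e}&\text{if }|S\cap e|=1,\\
  0&\text{otherwise},
 \end{cases}
 \qquad\qquad L=\sum_{e\in E}w_eL_e .
\]
They preserve the degree of monomials, and the matrix of $L$ on the monomials
of degree $k$ is $H_k$.

Write $\HH=\{u\in\C:\im u>0\}$.  A polynomial is \emph{stable} if it has no
zero in $\HH^n$.  The only fact about polynomials that we need for the two
theorems is Newton's inequalities \cite{HLP}: if the real polynomial
$\sum_{k=0}^n\binom nkb_kx^k$ has degree $n$ and only real zeros, then
\begin{equation}\label{eq:newton}
 b_k^2\geq b_{k-1}b_{k+1}\qquad(1\leq k\leq n-1).
\end{equation}
We recall the classical proof.  We may assume $b_{k-1}\neq0$.  Differentiate
$k-1$ times, reverse the order of the coefficients, and differentiate $n-k-1$
more times.  By Rolle's theorem the zeros stay real.  The result is a positive
multiple of $b_{k-1}x^2+2b_kx+b_{k+1}$, whose discriminant is therefore
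nonnegative.

\section{The local Euler gate}

For $u\in\C$ put $\nu(u)=\frac12(|u|-\re u)$.  This function is nonnegative,
and it is subadditive by the triangle inequality.  Since
$\re(u\bar v)=\re(uv)+2\im u\,\im v$, we have
$\nu(uv)=\im u\,\im v+\nu(u\bar v)$.  Hence
\begin{equation}\label{eq:nu}
 \nu(uv)\geq\im u\,\im v,\qquad \nu(u^2)=(\im u)^2 .
\end{equation}

\begin{lemma}[One edge]\label{lem:local}
Let $-1\leq\vartheta\leq1$ and $0\leq s\leq1$.  If $f$ is multiaffine and
stable, then so is $(I+sL_e)f$.
\end{lemma}

\begin{proof}
Fix a point of $\HH^n$, and call its coordinates at the two ends of $e$ by the
names $x$ and $y$.  With the other coordinates frozen, $f$ becomes a polynomial
$p(u,v)=a+bu+cv+duv$ with no zero in $\HH^2$.  The value of $(I+sL_e)f$ at our
point is
\begin{equation}\label{eq:value}
 a+bX+cY+dxy=p(X,Y)-d\,(XY-xy),
\end{equation}
where
\[
 X=(1+\vartheta s)x+sy,\qquad Y=sx+(1+\vartheta s)y .
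\]
The numbers $1+\vartheta s$ and $s$ are nonnegative and not both zero, so
$X,Y\in\HH$.  Moreover $X+Y=\lambda(x+y)$ and $X-Y=\mu(x-y)$, with
$\lambda=1+(1+\vartheta)s\geq1$ and $\mu=1-(1-\vartheta)s\in[-1,1]$.  From
$4XY=(X+Y)^2-(X-Y)^2$ and the same identity for $4xy$, we get
\begin{equation}\label{eq:squares}
 XY-xy=\xi^2+\eta^2,\qquad
 \xi=\tfrac12\sqrt{\lambda^2-1}\,(x+y),\quad
 \eta=\tfrac12\sqrt{1-\mu^2}\,(x-y).
\end{equation}
This is an identity among real linear forms in $x$ and $y$, so it holds for
the imaginary parts too.  Writing $m=\im X\,\im Y$, we conclude that
\begin{equation}\label{eq:gap}
 (\im\xi)^2+(\im\eta)^2=m-\im x\,\im y<m .
\end{equation}

Suppose that \eqref{eq:value} is zero, that is, $p(X,Y)=d(\xi^2+\eta^2)$.
Then $d\neq0$, because $p(X,Y)\neq0$.  The quadratic
\[
 \zeta\longmapsto p\bigl(X-\zeta\im X,\;Y-\zeta\im Y\bigr)
\]
has leading coefficient $dm$ and constant term $p(X,Y)$, so its roots satisfy
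$m\zeta_1\zeta_2=\xi^2+\eta^2$.  When $\im\zeta<1$, both arguments of $p$ lie
in $\HH$.  Hence $\im\zeta_1\geq1$ and $\im\zeta_2\geq1$.  Now \eqref{eq:nu}
and subadditivity give
\[
 m\leq m\,\nu(\zeta_1\zeta_2)=\nu(\xi^2+\eta^2)
 \leq(\im\xi)^2+(\im\eta)^2,
\]
which contradicts \eqref{eq:gap}.
\end{proof}

\begin{remark}[The parameter range]
The bounds $\vartheta\geq-1$ and $\vartheta\leq1$ make the first and second
square roots in \eqref{eq:squares} real, respectively.  Wei \cite{Wei}
observed that neither bound can be relaxed in Theorem~\ref{thm:spectral}.  For
the unweighted star $K_{1,3}$ one has
$h_1=h_3=2\vartheta+\sqrt{\vartheta^2+3}$ and $h_2=2\vartheta+2$, so concavity
fails when $|\vartheta|>1$.
\end{remark}

\section{The global product and finite-time ultra log-concavity}

Fix $t\geq0$ and an ordering of the edges.  For integers $r\geq1$ large enough
that $tw_e\leq r$ for every edge, put
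\[
 M_r=\Bigl(\prod_{e\in E}\bigl(I+\tfrac tr w_eL_e\bigr)\Bigr)^{r}.
\]
By Lemma~\ref{lem:local}, $M_r$ maps stable multiaffine polynomials to stable
ones.  The product inside the outer parentheses is $I+\frac trL+O(r^{-2})$, so
for large $r$ its matrix logarithm is $\frac trL+O(r^{-2})$.  This gives the
Lie product formula
\begin{equation}\label{eq:product}
 M_r=\exp\bigl(tL+O(r^{-1})\bigr)\longrightarrow e^{tL}
 \qquad(r\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
The polynomial $\Phi=\prod_i(1+z_i)=\sum_Sz^S$ is stable, hence so is
$M_r\Phi$.  Therefore
\[
 P_r(x)=(M_r\Phi)(x,\ldots,x)
\]
has no zero in $\HH$.  Its coefficients are real, so all its zeros are real.
It is monic of degree $n$, since every $L_e$ preserves degrees and annihilates
$z^V$.  Thus \eqref{eq:newton} applies to $P_r$.  The degree-$k$ part of
$\Phi$ has coefficient vector $\one_k$, so by \eqref{eq:product} the
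coefficient of $x^k$ in $P_r$ tends to $\one_k^*e^{tH_k}\one_k=a_k(t)$.
Letting $r\to\infty$ in \eqref{eq:newton} gives \eqref{eq:ulc}.
\end{proof}

\section{The spectral limit and monotonicity}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
For large $c$ the matrix $H_k+cI$ has nonnegative entries, and hence so does
$e^{tH_k}=e^{-ct}e^{t(H_k+cI)}$ for $t\geq0$.  The sum $a_k(t)$ of its entries
is thus at least its trace.  Its eigenvalues are positive and the largest is
$e^{th_k}$, so
\begin{equation}\label{eq:sandwich}
 e^{th_k}\leq\tr e^{tH_k}\leq a_k(t)\leq\binom nke^{th_k}.
\end{equation}
Substituting these bounds in \eqref{eq:ulc} yields
\[
 e^{t(h_{k-1}+h_{k+1}-2h_k)}\leq\binom n{k-1}\binom n{k+1}
 \qquad\text{for all }t\geq0 .
\]
The right side does not depend on $t$, so \eqref{eq:concavity} follows.

The map $S\mapsto V\setminus S$ is a weight-preserving isomorphism from
$F_k(G)$ to $F_{n-k}(G)$, whence $h_k=h_{n-k}$.  If $k<n/2$, then $k+1$ lies in
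the interval $[k,n-k]$, and concavity gives
$h_{k+1}\geq\min(h_k,h_{n-k})=h_k$.
\end{proof}

The choices $\vartheta=1$ and $\vartheta=0$ give the two conjectures.

\begin{corollary}[APS Conjectures 5 and 6]
For nonnegative edge weights and $k<n/2$,
\[
 \lmax(D_k+A_k)\leq\lmax(D_{k+1}+A_{k+1}),\qquad
 \lmax(A_k)\leq\lmax(A_{k+1}).
\]
\end{corollary}

\section{Polynomials of the top spectral projections}

Jiang also shows that the top eigenspace of $H_k$ gives rise to a Lorentzian
polynomial.  Lemma~\ref{lem:local} yields this in the stronger form of
stability.  This section is not needed for the two theorems, and it uses three
outside results.  The first is the Gauss--Lucas theorem.  The second is
Hurwitz's theorem, by which a coefficientwise limit of stable multiaffine
polynomials is stable or identically zero.  The third, used only to translate
the conclusion, is that a homogeneous stable polynomial with nonnegative
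coefficients is Lorentzian \cite[Proposition~2.2]{BH}.

\begin{corollary}
Let $-1\leq\vartheta\leq1$, and let $\Pi_k$ be the orthogonal projection onto
the eigenspace of $H_k$ for $h_k$.  Then $g_k=\sum_{|S|=k}(\Pi_k\one_k)_Sz^S$
is stable and has nonnegative coefficients.  In particular it is nonzero and
Lorentzian.
\end{corollary}

\begin{proof}
Let $\Phi_k=\sum_{|S|=k}z^S$.  For $z\in\HH^n$, the zeros of
$y\mapsto\prod_i(y+z_i)$ lie in the open lower half-plane.  By Gauss--Lucas,
its $(n-k)$th derivative does not vanish at $y=0$, where it equals
$(n-k)!\,\Phi_k(z)$.  So $\Phi_k$ is stable, and hence so is $M_r\Phi_k$.  By
\eqref{eq:product} and Hurwitz's theorem, the nonzero polynomial
$e^{tL}\Phi_k$ is stable.  By the spectral theorem,
$e^{-th_k}e^{tL}\Phi_k\to g_k$ as $t\to\infty$.  These polynomials have
nonnegative coefficients, whose sum is $e^{-th_k}a_k(t)\geq1$ by
\eqref{eq:sandwich}.  Thus $g_k$ is nonzero with nonnegative coefficients, and
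Hurwitz's theorem applies again.
\end{proof}

No step above assumes that $G$ is connected, that the weights are positive, or
that $h_k$ is a simple eigenvalue.  Since Lemma~\ref{lem:local} treats one edge
at a time, the proofs also remain valid, unchanged, when each edge has its own
parameter $\vartheta_e\in[-1,1]$.

\end{document}
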